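\documentclass[preprint]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{numbered}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{para}[thm]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{frontmatter}

\title{A short proof of the orbit equation for $p$-adic Whittaker functions}
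\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H\"ormann's orbit equation, which writes an interpolated representation density as a sum over the orbits of a discriminant kernel. We classify these orbits by an invariant that is unchanged when hyperbolic planes are added. The classification comes down to two linear equations in two unknowns. It needs no structure theory of $p$-adic lattices and includes the prime $2$. It also shows that the original statement needs a factor $\frac12$ in one boundary case, which we determine.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $L$ and $M$ be quadratic $\Zp$-lattices of ranks $m$ and $n$, with $L$ integral, and let $\kappa\in(L^*/L)\otimes M^*$. The isometries $M\to L^*$ in the coset $\kappa$ form a compact $p$-adic manifold $\cI_0$, whose volume is a representation density. Adding $s$ hyperbolic planes to $L$ turns this volume into a function $\mu(L,M,\kappa;s)$. It is studied for two reasons:
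\begin{enumerate}
\item its value at $s=0$ is, up to normalization, a local factor in Siegel's formula;
\item up to an elementary factor and a shift of $s$ it is a $p$-adic Whittaker function \cite[\S4]{H}, so its derivative enters Kudla's conjectures on heights of special cycles.
\end{enumerate}
H\"ormann \cite{H} interpolates the volume of the discriminant kernel $\SO'(L)$ in the same way, by a function $\lambda(L;s)$. His main result is the {\bf orbit equation} \cite[Theorem 5.10]{H},
\begin{equation}\label{eq:original}
\lambda(L;s)^{-1}\mu(L,M,\kappa;s)=\sum_{\SO'(L)\alpha\subseteq\cI_0}\lambda(\alpha^\perp;s)^{-1},
\end{equation}
stated for $p\ne2$ and for $L$ splitting $n$ hyperbolic planes. It is applied to the volumes of orthogonal Shimura varieties in \cite{H2}.

The difficulty is to show that the set of orbits does not depend on $s$. The proof in \cite{H}, the only one known to us, finds hyperbolic planes in orthogonal complements and moves them into standard position, by nested inductions on $s$ and $n$. It uses the splitting and cancellation theorems for $p$-adic lattices from \cite{Kitaoka}, and a refinement of cancellation to the discriminant kernel. The passage to complex $s$ uses Yang's explicit formula \cite{Yang}.

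We use none of these. To a representation $\alpha$ we attach the overlattice $N=\alpha^{-1}(L^*)$ of $M$, together with the induced map $N\to L^*/L$. One explicit isometry shows that this pair determines the orbit, and one explicit formula shows that every admissible pair occurs. The pairs involve $L$ only through $L^*/L$, so they do not depend on $s$.

The ingredients have classical sources. Sorting representations by an overlattice is the usual reduction to primitive densities; see \cite[Chapter 5]{Kitaoka}, and Cho and Yamauchi \cite{CY} for hyperbolic $L$. Lemma \ref{witt} is a version for dual lattices of Kneser's Witt theorem over local rings \cite{Kneser}, and its induction follows the standard pattern for such theorems. For one vector it is a local form of Eichler's criterion (see \cite[Lemma 7.5]{GHS}). The isometry in its proof is an instance of Wall's construction \cite{Wall}; compare the quasi-reflections of Reiter and First \cite[\S3]{First}. Our contribution is to combine these ideas in $L^*$, where they replace the whole stability argument.

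The paper is arranged as follows. In section \ref{sec:dens} we compute the volume of one orbit. The statements there are essentially those of \cite[5.2, 5.6]{H}; we read them off from a product formula for the canonical measure.

In section \ref{sec:orbit} we classify the orbits and prove the orbit equation for every prime (Theorem \ref{main}). The interpolated Kitaoka formula follows (Corollary \ref{kitaoka}). One correction to (\ref{eq:original}) is necessary. If $L=L'\perp H^n$ with $Q(L')\subseteq p\Zp$, some orbits may have to be counted with weight $\frac12$. For all other $L$ the equation holds as written.

In section \ref{sec:explicit} a count modulo $p$ extends the equation to complex $s$. Section \ref{sec:example} gives the smallest example in which the weight is needed. Two elementary facts about discriminant kernels are proved in the appendix. No result of \cite{H} is assumed.

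\section{Notation and conventions}

\begin{para}
Let $p$ be any prime and $|\cdot|$ the $p$-adic absolute value. A {\bf lattice} is a free $\Zp$-module $K$ of finite rank with a non-degenerate quadratic form $Q$ on $K_\Qp$. We put $\ip xy=Q(x+y)-Q(x)-Q(y)$. We write $d(K)$ for the Gram determinant of $\ip{\cdot}{\cdot}$ and $K^*\subset K_\Qp$ for the dual lattice. The lattice is {\bf integral} if $Q(K)\subseteq\Zp$.

A {\bf hyperbolic pair} is a pair $e,f$ with $Q(e)=Q(f)=0$ and $\ip ef=1$. It spans a hyperbolic plane $H$. We abbreviate $K_s=K\perp H^s$.
\end{para}

\begin{para}
The {\bf discriminant kernel} of an integral lattice $K$ is
\[ \Or'(K)=\{g\in\Or(K_\Qp)\mid (g-1)K^*\subseteq K\}. \]
Such a $g$ maps $K$ into itself, and onto itself because $\det g=\pm1$. Thus $\Or'(K)$ is the kernel of the action of $\Or(K)$ on $K^*/K$, a compact open subgroup of $\Or(K_\Qp)$. Let $\SO'(K)$ be its subgroup of determinant $1$, and put
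\[ \iota(K)=[\Or'(K):\SO'(K)]\in\{1,2\}. \]
\end{para}

\begin{para}
Throughout, $L$ is an integral lattice and $M$ is a lattice of rank $n\ge1$, not necessarily integral. The group $D=L^*/L$ carries the quadratic form $q:D\to\Qp/\Zp$ induced by $Q$. We have $L_s^*/L_s=D$ for all $s\ge0$, with the same form. We fix $\kappa\in D\otimes M^*=\Hom(M,D)$ and put
\[ \cI_s=\{\alpha:M\to L_s^*\mid \alpha\text{ is an isometry and }(\alpha\bmod L_s)=\kappa\}. \]
Isometries need not be surjective, and we extend them $\Qp$-linearly. The set $\cI_s$ is compact, it is stable under $\Or'(L_s)$, and it contains $\cI_0$. For $\alpha\in\cI_0$ let $\alpha^\perp$ be the lattice of vectors of $L$ orthogonal to $\alpha(M)$. The corresponding lattice in $L_s$ is $(\alpha^\perp)_s$.
\end{para}

\section{Canonical measures}\label{sec:dens}

\begin{para}
Let $W$ and $V$ be non-degenerate quadratic spaces over $\Qp$ of dimensions $n$ and $m$, and let $\I(W,V)$ be the manifold of isometries $W\to V$. Choose bases, with Gram determinants $d(W)$ and $d(V)$. Write a linear map $W\to V$ as a matrix $(x_{ij})$ with columns $x_j\in V$. The {\bf canonical measure} on $\I(W,V)$ \cite[Definition 3.5]{H} is
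\begin{equation}\label{eq:measure}
|d(V)|^{\frac n2}\,|d(W)|^{\frac{n+1-m}2}\,
\left|\frac{\bigwedge_{i,j}\dd x_{ij}}{\bigwedge_j\dd Q(x_j)\wedge\bigwedge_{i<j}\dd\ip{x_i}{x_j}}\right|,
\end{equation}
where $\Zp$ has volume $1$. A change of basis of determinant $t$ in $V$ multiplies the numerator by $t^{-n}$. In $W$ it multiplies the numerator by $t^m$ and the denominator by $t^{n+1}$. So the measure is independent of the bases, and is therefore preserved by isomorphisms of quadratic spaces. All volumes refer to it, including those on $\Or(V)=\I(V,V)$.
\end{para}

\begin{lem}\label{fibration}
Let $W=W'\perp W''$. The restriction map $\I(W,V)\to\I(W',V)$ is a submersion, and its fibre through $\alpha$ is $\I(W'',\alpha(W')^\perp)$. The canonical measure on $\I(W,V)$ is the product of those on the base and on the fibres.
\end{lem}

\begin{proof}
It suffices to compare densities at each point $\alpha$. Identify $W$ with $\alpha(W)$. Choose an orthogonal basis $b_1,\dots,b_m$ of $V$ whose first $k$ vectors span $W'$ and whose first $n$ vectors span $W$. Put $a_i=\ip{b_i}{b_i}$. At $\alpha$ we have
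\[ \dd Q(x_j)=a_j\,\dd x_{jj},\qquad \dd\ip{x_i}{x_j}=a_i\,\dd x_{ij}+a_j\,\dd x_{ji}. \]
Hence the $x_{ij}$ with $i>j$ are local coordinates on $\I(W,V)$. In these coordinates the density of (\ref{eq:measure}) at $\alpha$ is
\[
\prod_{i\le m}|a_i|^{\frac n2}\prod_{j\le n}|a_j|^{\frac{n+1-m}2}\prod_{i\le j\le n}|a_i|^{-1}
=\prod_{j=1}^n\ \prod_{i=j+1}^m\left|\frac{a_i}{a_j}\right|^{\frac12}.
\]
Indeed, on both sides $|a_i|$ has exponent $i-\frac{m+1}2$ if $i\le n$, and $\frac n2$ if $i>n$. By the same formula, the columns $j\le k$ give the coordinates and the density of the base, and the columns $j>k$ give those of the fibre.
\end{proof}

\begin{cor}\label{elementary}
The orbit of $\alpha\in\cI_0$ under $\Or'(L)$ is open and has volume $\vol\Or'(L)/\vol\Or'(\alpha^\perp)$. Hence there are finitely many orbits, and
\begin{equation}\label{eq:elementary}
\frac{\vol\cI_0}{\vol\Or'(L)}=\sum_{\Or'(L)\alpha\subseteq\cI_0}\frac1{\vol\Or'(\alpha^\perp)}.
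\end{equation}
\end{cor}

\begin{proof}
Take $W=V=L_\Qp$ and $W'=\alpha(M_\Qp)$. Restriction is then the map $g\mapsto g\alpha$, which is open because it is a submersion. By Lemma \ref{stabilizer}, its fibres in $\Or'(L)$ are translates of $\Or'(\alpha^\perp)$. Now apply Fubini's theorem.
\end{proof}

\section{The orbit equation}\label{sec:orbit}

\begin{dfn}
For an integral lattice $K$ and $s\in\Z_{\ge0}$ put
\[
\lambda(K;s)=\frac{\vol\SO'(K_s)}{\prod_{i=1}^s(1-p^{-2i})},\qquad
\Lambda(K;s)=\frac{\vol\Or'(K_s)}{\prod_{i=1}^s(1-p^{-2i})}=\iota(K_s)\,\lambda(K;s),
\]
and put $\mu(L,M,\kappa;s)=\vol\cI_s$.
\end{dfn}

The functions $\lambda$ and $\mu$ are those of \cite[Definition 5.9]{H}.

\begin{thm}[orbit equation]\label{main}
Let $p$ be any prime and let $L=L'\perp H^n$. For all $s\in\Z_{\ge0}$,
\begin{align}
\Lambda(L;s)^{-1}\mu(L,M,\kappa;s)&=\sum_{\Or'(L)\alpha\subseteq\cI_0}\Lambda(\alpha^\perp;s)^{-1},\label{eq:O}\\
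\lambda(L;s)^{-1}\mu(L,M,\kappa;s)&=\sum_{\SO'(L)\alpha\subseteq\cI_0}w_\alpha(s)\,\lambda(\alpha^\perp;s)^{-1}.\label{eq:SO}
\end{align}
Here $w_\alpha(s)=\frac12$ if $s\ge1$ and $\iota(\alpha^\perp)=1$, and $w_\alpha(s)=1$ otherwise. If $Q(L')$ contains a unit, then $\iota(\alpha^\perp)=2$ for all $\alpha$, so all weights are $1$.
\end{thm}

\begin{rem}
The terms of (\ref{eq:SO}) are positive, so (\ref{eq:original}) is true exactly when all weights are $1$. The theorem therefore contains every valid case of (\ref{eq:original}). For odd $p$, the condition $\iota(\alpha^\perp)=1$ means $Q(\alpha^\perp)\subseteq p\Zp$ (Lemma \ref{index}).
\end{rem}

The proof rests on the following form of Witt's theorem. It holds for every integral lattice $L$.

\begin{lem}\label{witt}
Let $v_1,\dots,v_n$ and $v_1',\dots,v_n'$ each be part of a basis of $L^*$. Assume that $\ip{v_i}{v_j}=\ip{v_i'}{v_j'}$ and $v_i\equiv v_i'\bmod L$ for all $i,j$. Then some $g\in\Or'(L)$ satisfies $gv_i=v_i'$ for all $i$.
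\end{lem}

\begin{proof}
Moving the first family by $\Or'(L)$ preserves the hypotheses. By induction on $n$ we may therefore assume $v_i=v_i'$ for $i<n$. Write $v=v_n$, $v'=v_n'$ and
\[ E=\{x\in L\mid\ip x{v_i}=0\text{ for all }i<n\}. \]
Then $\delta=v-v'$ lies in $E$. From $Q(v-\delta)=Q(v)$ we get $\ip v\delta=Q(\delta)=:a$. If $a$ is a unit, take for $g$ the reflection $x\mapsto x-a^{-1}\ip x\delta\delta$.

Suppose that $a\in p\Zp$. The dual of a basis of $L^*$ is a basis of $L$, so there are $h_1,h_2\in E$ with $\ip v{h_1}=\ip{v'}{h_2}=1$. For at least one $h\in\{h_1,h_2,h_1+h_2\}$, both $b=\ip vh$ and $b'=\ip{v'}h$ are units. Put $c=Q(h)$. For $x\in L_\Qp$ solve
\[ aA-b'B=\ip x\delta,\qquad bA+cB=\ip xh \]
for $A$ and $B$. The determinant $ac+bb'$ of this system is a unit. Put $y=A\delta+Bh$ and define the linear map $g$ by $gx=x-y$. Since $\ip\delta h=b-b'$, we have
\[ Q(y)=A(aA-b'B)+B(bA+cB)=\ip xy, \]
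and so $Q(gx)=Q(x)$. If $x\in L^*$, then $A,B\in\Zp$ and $y\in L$. Hence $g\in\Or'(L)$. The solution $(A,B)$ is $(0,0)$ for $x=v_i$ with $i<n$, and $(1,0)$ for $x=v$. Thus $g$ fixes $v_1,\dots,v_{n-1}$ and maps $v$ to $v'$.
\end{proof}

\begin{para}
A {\bf type} is a pair $(N,\nu)$, where $N$ is a lattice with $M\subseteq N\subset M_\Qp$, and $\nu:N\to D$ is a linear extension of $\kappa$ such that
\[ q(\nu(u))\equiv Q(u)\bmod\Zp\qquad\text{for all }u\in N. \]
The type of $\alpha\in\cI_s$ is given by
\[ N=\{u\in M_\Qp\mid\alpha(u)\in L_s^*\},\qquad\nu(u)=\alpha(u)\bmod L_s. \]
It is constant on $\Or'(L_s)$-orbits, and the inclusion $\cI_0\subseteq\cI_s$ preserves it.
\end{para}

\begin{lem}[classification of orbits]\label{orbits}
Let $L=L'\perp H^n$. For each $s\ge0$, taking the type gives a bijection from $\Or'(L_s)\backslash\cI_s$ onto the set of all types. In particular, representatives for $\Or'(L)\backslash\cI_0$ are also representatives for $\Or'(L_s)\backslash\cI_s$.
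\end{lem}

\begin{proof}
Fix a type $(N,\nu)$ and a basis $u_1,\dots,u_n$ of $N$. If $\alpha\in\cI_s$ has this type, then $\alpha(N)=\alpha(M_\Qp)\cap L_s^*$, so the $\alpha(u_i)$ are part of a basis of $L_s^*$. Their Gram matrix and their classes modulo $L_s$ depend only on the type. Lemma \ref{witt}, applied to $L_s$, gives injectivity.

For surjectivity, let $e_i,f_i$ be the standard hyperbolic pairs of $H^n$, and choose $z_i\in(L')^*$ in the class $\nu(u_i)$. Define
\begin{equation}\label{eq:rep}
\alpha(u_i)=z_i+e_i+\bigl(Q(u_i)-Q(z_i)\bigr)f_i+\sum_{j<i}\bigl(\ip{u_i}{u_j}-\ip{z_i}{z_j}\bigr)f_j.
\end{equation}
These vectors have the same Gram matrix as the $u_i$. The coefficients lie in $\Zp$ by the definition of a type, so $\alpha$ maps $N$ into $L^*$ and reduces to $\nu$. The coefficient of $e_i$ in $\alpha(\sum_jt_ju_j)$ is $t_i$, so $\alpha^{-1}(L^*)=N$. Thus $\alpha\in\cI_0$ has type $(N,\nu)$.
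\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply (\ref{eq:elementary}) to $L_s$, taking the representatives in $\cI_0$ by Lemma \ref{orbits}. After multiplication by $\prod_{i=1}^s(1-p^{-2i})$ this is (\ref{eq:O}).

By Lemma \ref{index}, $\iota=2$ for every lattice containing $H$. In particular $\Lambda(L;s)=2\lambda(L;s)$, and $w_\alpha(s)=\iota(K)/\iota(K_s)$ with $K=\alpha^\perp$. The stabilizer of $\alpha$ is $\Or'(K)$, so $\Or'(L)\alpha$ consists of $2/\iota(K)$ orbits of $\SO'(L)$, with isometric complements. Together they contribute
\[ \frac2{\iota(K)}\cdot\frac{\iota(K)}{\iota(K_s)}\,\lambda(K;s)^{-1}=2\Lambda(K;s)^{-1} \]
to (\ref{eq:SO}). So (\ref{eq:SO}) is twice (\ref{eq:O}).

Finally, let $x\in L'$ be such that $Q(x)$ is a unit. We may assume that $\alpha$ is given by (\ref{eq:rep}). Then $x-\sum_i\ip x{z_i}f_i$ lies in $\alpha^\perp$ and has the same value of $Q$ as $x$. Hence $\iota(\alpha^\perp)=2$ by Lemma \ref{index}.
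\end{proof}

\begin{para}
The same argument gives the interpolated Kitaoka formula \cite[Theorem 5.14]{H}. Let $M=M'\perp M''$ with both summands non-zero, and write $\kappa=\kappa'\oplus\kappa''$. Let $\cI_0'$ be the set $\cI_0$ formed with $M'$ and $\kappa'$. For $\alpha\in\cI_0'$, consider the linear maps $M''\to L^*$ that reduce to $\kappa''$ and have image orthogonal to $\alpha(M')$. If there are any, they form one coset $\kappa''_\alpha$ of $\Hom(M'',\alpha^\perp)$ in $\Hom(M'',(\alpha^\perp)^*)$. If there are none, we omit $\alpha$ from the sum below.
\end{para}

\begin{cor}\label{kitaoka}
If $L$ splits $n$ hyperbolic planes, then for all $s\in\Z_{\ge0}$
\[
\frac{\mu(L,M,\kappa;s)}{\lambda(L;s)}=\sum_{\SO'(L)\alpha\subseteq\cI_0'}\frac{\mu(\alpha^\perp,M'',\kappa''_\alpha;s)}{\lambda(\alpha^\perp;s)}.
\]
\end{cor}

\begin{proof}
Apply (\ref{eq:elementary}) to $L_s$ and $M$. An element of $\cI_s$ is a pair $(\alpha,\beta)$ of representations of $M'$ and $M''$ with orthogonal images. To list the orbits, let $\alpha$ run through $\Or'(L)\backslash\cI_0'$ (Lemma \ref{orbits}), and take $\beta$ modulo the stabilizer $\Or'((\alpha^\perp)_s)$. The sum over $\beta$ is evaluated by (\ref{eq:elementary}) for $(\alpha^\perp)_s$ and $M''$. This proves the formula with $\Or'$ and $\Lambda$ in place of $\SO'$ and $\lambda$. Since $M'$ has rank less than $n$, the last assertion of Theorem \ref{main} gives $\iota(\alpha^\perp)=2$. So the two groups have the same orbits on $\cI_0'$, and $\Lambda=2\lambda$ in every term.
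\end{proof}

\section{Explicit formul\ae\ in $p^{-s}$}\label{sec:explicit}

So far $s$ has been an integer. We now show that the orbit equation is an identity of rational functions of $X=p^{-s}$; compare \cite[Remark 5.11, Theorem 8.1]{H}.

\begin{para}\label{finitefield}
Let $K$ be an integral lattice. The radical of $K/pK$ is the subspace of all $x$ with $Q(x)=0$ and $\ip x\cdot=0$. Let $\overline K$ be the quotient by it, $r=\dim\overline K$ and $t=\lfloor r/2\rfloor$. Put $\varepsilon=0$ if $r$ is odd, $\varepsilon=1$ if $\overline K$ is a (possibly empty) sum of hyperbolic planes, and $\varepsilon=-1$ otherwise. We use the classical fact \cite[\S6.2]{LN} that $Q$ has exactly
\[ p^{r-1}+\varepsilon(p-1)p^{t-1} \]
zeros on $\overline K$. Define
\[ P_K(X)=\frac{\prod_{i=1}^t(1-p^{-2i}X^2)}{1+\varepsilon p^{-t}X}. \]
\end{para}

\begin{thm}\label{lambda}
For every integral lattice $K$ and all $s\in\Z_{\ge0}$,
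\[ \Lambda(K;s)=\Lambda(K;0)\,|d(K)|^s\,\frac{P_K(p^{-s})}{P_K(1)}. \]
\end{thm}

\begin{proof}
Let $s\ge1$, let $k$ be the rank of $K_s$, and let $Y$ be the set of hyperbolic pairs in $K_s$. Such a pair $e,f$ is part of a basis of $K_s^*$, because the integral linear forms $\ip\cdot f$, $\ip\cdot e$ are dual to it. By Lemma \ref{witt}, $Y$ is a single orbit. Corollary \ref{elementary} gives $\vol Y=\vol\Or'(K_s)/\vol\Or'(K_{s-1})$.

The three equations of $Y$ have independent differentials at every solution modulo $p$, as one sees by evaluating them on $(f,0)$, $(0,e)$ and $(e,0)$. By Hensel's lemma, $\vol Y$ is $|d(K)|p^{3-2k}$ times the number of these solutions. The vector $e$ can be any zero of $Q$ outside the radical. For each $e$ there are $p^{k-2}$ choices of $f$, one on each line parallel to $e$ in the hyperplane $\ip e\cdot=1$. Applying \ref{finitefield} to $K_s$, we find
\begin{align*}
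\vol Y&=|d(K)|\bigl(1+\varepsilon(p-1)p^{-t-s}-p^{1-r-2s}\bigr)\\
&=|d(K)|\,(1-p^{-2t-2s})\,\frac{1+\varepsilon p^{1-t-s}}{1+\varepsilon p^{-t-s}}
=|d(K)|\,(1-p^{-2s})\,\frac{P_K(p^{-s})}{P_K(p^{1-s})}.
\end{align*}
The theorem follows by induction on $s$.
\end{proof}

\begin{cor}\label{rational}
Let $L=L'\perp H^n$. Then $|d(M)|^s\mu(L,M,\kappa;s)$ is given by one polynomial in $X$ for all $s\in\Z_{\ge0}$. Equations (\ref{eq:O}) and (\ref{eq:SO}) are identities of rational functions of $X$, and so hold meromorphically for $s\in\mathbb{C}$.
\end{cor}

\begin{proof}
Write $K=\alpha^\perp$. The terms $\Lambda(K;s)^{-1}$ and $w_\alpha(s)\lambda(K;s)^{-1}=\iota(K)\Lambda(K;s)^{-1}$ are rational in $X$ by Theorem \ref{lambda}. By (\ref{eq:O}), $\mu$ is a linear combination of the functions
\[ |d(L)/d(K)|^s\,P_L(X)/P_K(X). \]
Rational functions that agree at infinitely many points are equal, which proves the second assertion.

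For the first, take a complement to the radical in $K/pK$. It maps to $\overline L$ preserving $Q$, hence injectively. So either $\overline K\cong\overline L$ or $\dim\overline K<\dim\overline L$. Raising $r$ by one multiplies $P$ by a factor of the form $1\pm p^{-j}X$, whatever the values of $\varepsilon$. Thus $P_L/P_K$ is a polynomial.

It remains to find $d(K)$, for $\alpha$ as in (\ref{eq:rep}). A vector $y\in K$ has an arbitrary component in $L'$ and arbitrary coefficients $t_i\in\Zp$ at the $e_i$. The equations $\ip y{\alpha(u_i)}=0$ then determine its coefficients at the $f_i$, and these are integral. Put $u=\sum t_iu_i$, and let $x$ be the component of $\alpha(u)-y$ in $(L')^*$. No $e_i$ occurs in $\alpha(u)-y$, so $Q(x)=Q(u)+Q(y)$. Hence
\[ K\cong\{(x,u)\in(L')^*\oplus N\mid x\text{ has class }\nu(u)\},\quad\text{with the form }Q(x)-Q(u). \]
This lattice projects onto $N$ with kernel $L'$, so $|d(K)|=|d(L)d(N)|$. Therefore $|d(M)d(L)/d(K)|^s=[N:M]^{-2s}$, a non-negative power of $X$.
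\end{proof}

\section{An illustration: the weight $\frac12$}\label{sec:example}

\begin{para}
Let $p$ be odd, $L=H$, $M=\Zp u$ with $Q(u)=p$, and $\kappa=0$. Then $\cI_0=\{xe+yf\in H\mid xy=p\}$. The group $\SO'(H)\cong\Z_p^*$ has two orbits, represented by $e+pf$ and $pe+f$. Both complements are isometric to the lattice $K$ of rank one with form $-px^2$. Theorem \ref{lambda}, applied to the zero lattice and to $K$, gives
\[ \lambda(H;s)=1-p^{-1-s},\qquad\lambda(K;s)^{-1}=p^s+1\qquad(s\ge1). \]
We can also compute $\mu$ directly. A vector of $H^{s+1}$ with $Q=p$ reduces to one of the $(p^{s+1}-1)(p^s+1)$ non-trivial zeros of $Q$ modulo $p$. By (\ref{eq:measure}) and Hensel's lemma, each of them contributes $p^s\cdot p^{-2s-1}$. So
\[ \mu(H,M,0;s)=(1-p^{-1-s})(p^s+1). \]
For $s\ge1$ the left side of (\ref{eq:original}) is thus $p^s+1$, while the right side is $2(p^s+1)$. The weights $\frac12$ in (\ref{eq:SO}) restore the equality.

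The two orbits have the same type, and they merge once a hyperbolic plane is added. The first step of the proof of \cite[Lemma 5.13]{H} misses this, because the isometry of $L$ obtained there can have determinant $-1$.
\end{para}

\begin{para}
For odd $p$, the same happens for every $L=L'\perp H^n$ with $Q(L')\subseteq p\Zp$. Take $\kappa=0$, let $M$ be spanned by the vectors $e_i+pf_i$, and let $\alpha$ be the inclusion. Then $\alpha^\perp$ is spanned by $L'$ and the $e_i-pf_i$, so $\iota(\alpha^\perp)=1$. The condition on $L'$ at the end of Theorem \ref{main} therefore cannot be weakened.
\end{para}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Two facts about discriminant kernels}

Both facts are standard. The first is \cite[Lemma A.1]{H} for $\Or'$, with the same idea of proof.

\begin{lem}\label{stabilizer}
The stabilizer of $\alpha\in\cI_0$ in $\Or'(L)$ is $\Or'(\alpha^\perp)$.
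\end{lem}

\begin{proof}
Put $K=\alpha^\perp$. The stabilizer of $\alpha$ in $\Or(L_\Qp)$ is $\Or(K_\Qp)$. As a module, $K=L\cap K_\Qp$ is a direct summand of $L$, so orthogonal projection maps $L^*$ onto $K^*$. For $g\in\Or(K_\Qp)$ we get $(g-1)L^*=(g-1)K^*\subseteq K_\Qp$. This set lies in $L$ if and only if it lies in $K$.
\end{proof}

\begin{lem}\label{index}
Let $K$ be an integral lattice. If $Q(K)$ contains a unit, then $\iota(K)=2$. For odd $p$ the converse holds.
\end{lem}

\begin{proof}
If $y\in K$ and $Q(y)$ is a unit, the reflection $x\mapsto x-Q(y)^{-1}\ip xy y$ lies in $\Or'(K)$ and has determinant $-1$. If $Q(K)\subseteq p\Zp$, then $K\subseteq pK^*$. Every $g\in\Or'(K)$ then satisfies $(g-1)K\subseteq pK$, so $\det g\equiv1\bmod p$.
\end{proof}

\end{document}
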